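\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Remark{\vspace*{0.05in}\noindent\textbf{Remark: }}
\newcommand\floor[1]{\lfloor{#1}\rfloor}
\newcommand\ceil[1]{\lceil{#1}\rceil}
\newcommand\ff{\mathbb{F}}
\newcommand\zz{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}

\begin{document}
\title{Short Proofs of the Asymptotic Estimates\\ on Symbol Weight Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Codes in which no symbol is repeated too often within a codeword are used
against narrowband noise in powerline communications. Chee, Kiah and
Purkayastha found the asymptotic size of the constant symbol weight space,
bounded the rate of codes in this space from both sides, and showed that
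subcodes of Reed-Solomon codes attain the lower bound. In this work we
prove each of these four theorems, in full, by a short counting argument.
The same arguments give the exact rate over growing alphabets, and extend
the Reed-Solomon result to every positive relative symbol weight.
\end{abstract}

\section{Introduction}
When data is sent over a powerline by frequency shift keying, a narrowband
disturbance makes one symbol appear at every time instance. A codeword
that contains this symbol many times is then easily confused with the
noise. Vinck \cite{vin00} proposed permutation codes for this channel, and
Versfeld \emph{et al.}\ \cite{ver10} studied codes in which one only
controls the largest frequency of a symbol in a codeword. This frequency
is called the symbol weight.

The asymptotic theory of such codes is due to Chee, Kiah and Purkayastha
\cite{ckp13}, and it consists of four theorems. Theorem~III.2 of that work
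gives the size of the constant symbol weight space. Theorems~IV.3 and~IV.4
give lower and upper bounds on the rate of a code. Theorem~VI.4, the main
theorem on constructions, attains the lower bound inside a Reed-Solomon
code. We know of no proofs of these theorems other than the original ones.
Here we prove all four, without using any result of \cite{ckp13}. The
simplifications are as follows.
\begin{enumerate}
\item The size of the space is derived in \cite{ckp13} from an exact
formula, by means of an inequality for the Gamma function, an optimization
over the number of most frequent symbols, and an interchange of a limit
with a maximum. We replace these steps by one observation: among the words
with exactly $r$ zeros, the most common composition has symbol weight $r$.
\item The upper bound is derived in \cite{ckp13} by iterating a
Johnson-type inequality down to a base case that is solved separately. We
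replace the recursion and its base case by a single packing argument.
\item The Reed-Solomon theorem is derived in \cite{ckp13} from the
enumeration of irreducible polynomials and the weight distribution of
maximum distance separable codes. We use only that a function on $q-1$
points cannot take $q$ values.
\end{enumerate}

The tools themselves are classical. Passing to a largest composition class
is the method of types \cite{csi98}, and it is also the starting point in
\cite{ckp13}; the saving comes from applying it to a Hamming sphere. In a
related result for a fixed alphabet, Akhiiarov \emph{et al.}\ \cite{abcr26}
show that constant weight codes lose no rate if the nonzero symbols are
required to be equally frequent. Our lower bound on codes is the greedy
bound of Gilbert \cite{gil52}, an interpretation already pointed out in
\cite{ckp13}. Our upper bounds adapt two standard arguments for constant
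weight codes, namely the packing form of the Johnson bound \cite{joh62}
and the grouping of codewords by their supports (see \cite{che07} for
instances of both). Shifting Reed-Solomon codewords so that they avoid a
symbol is also a known device \cite{sol74,sho14}.

The next section fixes the notation. Section~\ref{sec:space} treats the
size of the space and Section~\ref{sec:codes} treats the rate of codes.
Section~\ref{sec:rs} contains the Reed-Solomon construction, followed by
an extension to smaller symbol weights that was left open in \cite{ckp13}.
The finite length bounds of \cite[Section~V]{ckp13} are not considered.

\section{Preliminaries}
The \emph{composition} of a word in $\zz_q^n$ is the vector
$[n_0,\dots,n_{q-1}]$, where $n_a$ counts the occurrences of the symbol
$a$. The \emph{symbol weight} of the word is $\max_a n_a$. Following
\cite{ckp13}, we write $SW(n,q,r)$ for the set of words of symbol weight
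exactly $r$. The largest size of a code with distance at least $d$ whose
words have symbol weight exactly $r$ (resp.\ at most $r$) is
$A_q^{SW}(n,d,r)$ (resp.\ $A_q^{SW}(n,d,\le r)$).

We always assume that $1\le d\le n$ and $\ceil{n/q}\le r\le n$. The latter
is the range in which $SW(n,q,r)$ is nonempty. As $n\to\infty$, the
alphabet size $q\ge2$ is either \emph{constant} or \emph{growing}, where
growing means that $q\to\infty$ and $q=O(n)$. These two cases include all
the alphabet sizes $q=\theta n^\epsilon$, $\theta>0$, $0\le\epsilon\le1$,
that are allowed in \cite{ckp13}.

The $q$-ary entropy function
$$
h_q(x)\triangleq x\log_q(q-1)-x\log_q x-(1-x)\log_q(1-x)
$$
is continuous on $[0,1]$, and on $[0,1-1/q]$ it increases from $0$ to $1$.
Since $h_q(x)-x=h_2(x)\log_q2-x\log_q\frac q{q-1}$, we have
\begin{equation}
\label{eq:large-q}
|h_q(x)-x|\le\log_q2 .
\end{equation}
A Hamming sphere of radius $w$ has $S(n,w)\triangleq\binom nw(q-1)^w$
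words, and
\begin{equation}
\label{eq:sphere}
\frac1{n+1}\le\frac{S(n,w)}{q^{nh_q(w/n)}}\le1 .
\end{equation}
Indeed, the ratio is the probability that a binomial variable with
parameters $n$ and $w/n$ takes its most likely value $w$. Lastly, we recall
the Singleton bound: a code of length $m$ and distance at least $d$ has at
most $q^{\max\{m-d+1,0\}}$ words.

\section{Size of the symbol weight space}
\label{sec:space}
In this section we prove \cite[Theorem~III.2]{ckp13}.

\begin{theorem}
\label{thm:space}
For constant or growing $q$, and uniformly in $r$,
$$
\frac1n\log_q|SW(n,q,r)|=h_q\Big(1-\frac rn\Big)+o(1).
$$
For $r=\ceil{n/q}$ this quantity is $1-o(1)$.
\end{theorem}

The theorem says that the space is about as large as a sphere of radius
$n-r$. The following lemma compares the two directly. Let
$N=\binom{n+q-1}{q-1}$ denote the number of compositions.

\begin{lemma}
\label{lem:sphere}
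$$
S(n,n-r)/N\le|SW(n,q,r)|\le q\,S(n,n-r).
$$
\end{lemma}
\begin{IEEEproof}
There are $S(n,n-r)$ words in which a given symbol occurs exactly $r$
times. This gives the upper bound.

For the lower bound, sort the words with exactly $r$ zeros by composition,
and let $[r,n_1,\dots,n_{q-1}]$ be the composition of a largest class.
This class has at least $S(n,n-r)/N$ words. Suppose that $n_a>r$ for some
$a$. Since $n\le qr$, we have $n_b<r$ for some $b$, and neither $a$ nor $b$
is $0$. Replacing $n_a,n_b$ by $n_a-1,n_b+1$ multiplies the class size
$n!/(r!\,n_1!\cdots n_{q-1}!)$ by $n_a/(n_b+1)>1$, a contradiction. So the
class lies in $SW(n,q,r)$.
\end{IEEEproof}
\vspace{1mm}

\begin{IEEEproof}[Proof of Theorem \ref{thm:space}]
We have $N\le(n+1)^q$ for constant $q$, and $N\le2^{n+q}=2^{O(n)}$ for
growing $q$. In both cases $N=q^{o(n)}$, so Lemma~\ref{lem:sphere} and
\eqref{eq:sphere} give the first claim. If $r=\ceil{n/q}$ then
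$r/n=1/q+o(1)$. Hence $h_q(1-r/n)\to1$, by continuity for constant $q$ and
by \eqref{eq:large-q} for growing $q$.
\end{IEEEproof}

\section{Rate of symbol weight codes}
\label{sec:codes}
Throughout this section $r/n\to\rho$ and $d/n\to\delta$. The first theorem
contains \cite[Theorem~IV.3]{ckp13}. That result gives the lower bound
$1-\rho-\delta$ in \eqref{eq:exact}, and proves equality when $\rho=0$.

\begin{theorem}
\label{thm:gv}
For constant $q$ and $\delta\le(q-1)/q$,
\begin{align*}
\liminf_{n\to\infty}\frac1n\log_qA_q^{SW}(n,d,r)
  &\ge h_q(1-\rho)-h_q(\delta),\\
\liminf_{n\to\infty}\frac1n\log_qA_q^{SW}(n,d,\le r)
  &\ge 1-h_q(\delta).
\end{align*}
For growing $q$,
\begin{align}
\lim_{n\to\infty}\frac1n\log_qA_q^{SW}(n,d,r)
  &=\max\{1-\rho-\delta,0\},\label{eq:exact}\\
\lim_{n\to\infty}\frac1n\log_qA_q^{SW}(n,d,\le r)
  &=1-\delta.\label{eq:bounded}
\end{align}
\end{theorem}
\begin{IEEEproof}
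The Hamming balls of radius $d-1$ around the words of a maximal code in
$SW(n,q,r)$ cover this space. Thus
$$
A_q^{SW}(n,d,r)\ge\frac{|SW(n,q,r)|}{\sum_{w<d}S(n,w)}.
$$
By \eqref{eq:sphere} and \eqref{eq:large-q}, the denominator is at most
$q^{nh_q(\delta)+o(n)}$ for constant $q$, and at most $q^{n\delta+o(n)}$
for growing $q$. Theorem~\ref{thm:space} and \eqref{eq:large-q}, together
with $A_q^{SW}(n,d,r)\ge1$, now give the lower bounds for symbol weight
exactly $r$. Those for symbol weight at most $r$ follow on using symbol
weight $\ceil{n/q}$.

The upper bound in \eqref{eq:bounded} is the Singleton bound. For
\eqref{eq:exact}, choose in each codeword a symbol that occurs $r$ times,
and group the codewords by this symbol and its positions. Deleting these
positions turns each group into a code of length $n-r$ and distance at
least $d$. Hence
$$
A_q^{SW}(n,d,r)\le q\binom nr q^{\max\{n-r-d+1,0\}},
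$$
and $\binom nr\le2^n=q^{o(n)}$ for growing $q$.
\end{IEEEproof}
\vspace{1mm}

The next theorem is \cite[Theorem~IV.4]{ckp13}, except that the last term
for constant $q$ is lowered from $\tau$ to $\tau\log_q(q-1)$.

\begin{theorem}
\label{thm:upper}
Let $r\le2n/3$ and $r\le d$, and put $\tau=1-\frac32\rho$. For constant
$q$,
\begin{multline*}
\limsup_{n\to\infty}\frac1n\log_qA_q^{SW}(n,d,r)\\
\le h_q(\tau)-(1-\rho)h_q\Big(\frac{\tau}{1-\rho}\Big)+\tau\log_q(q-1).
\end{multline*}
For growing $q$, the same upper limit is at most $\tau$.
\end{theorem}

The proof packs the code into a space of larger symbol weight.

\begin{lemma}
\label{lem:packing}
If $0\le e\le n-r$ and $2e<d$, then
$$
\binom{n-r}{e}A_q^{SW}(n,d,r)\le|SW(n,q,r+e)|.
$$
\end{lemma}
\begin{IEEEproof}
In each codeword, fix a symbol that occurs $r$ times and write it over $e$
of the other $n-r$ entries in all possible ways. This produces
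$\binom{n-r}e$ words of symbol weight $r+e$ at distance $e$ from the
codeword. Since $2e<d$, no word is produced by two codewords.
\end{IEEEproof}
\vspace{1mm}

\begin{IEEEproof}[Proof of Theorem \ref{thm:upper}]
Take $e=\floor{(r-1)/2}$ and $t=n-r-e$. Then $2e<d$, $t\ge0$ and
$t/n\to\tau$. Since $\binom{n-r}e=S(n-r,t)/(q-1)^t$, we get from
Lemma~\ref{lem:packing}, Theorem~\ref{thm:space} and \eqref{eq:sphere} that
\begin{multline*}
\frac1n\log_qA_q^{SW}(n,d,r)\le h_q\Big(\frac tn\Big)
 -\frac{n-r}n\,h_q\Big(\frac t{n-r}\Big)\\
 +\frac tn\log_q(q-1)+o(1).
\end{multline*}
For constant $q$ the right side tends to the stated bound. For growing $q$
it tends to $\tau-\tau+\tau=\tau$, by \eqref{eq:large-q}.
\end{IEEEproof}

\Remark
It is asked in \cite{ckp13} whether there are codes that meet this upper
bound. For growing $q$ and $0<\rho<2/3$ there are none. Indeed,
$\delta\ge\rho$, so by \eqref{eq:exact} the rate is at most
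$\max\{1-2\rho,0\}<\tau$.

\section{Subcodes of Reed-Solomon codes}
\label{sec:rs}
Let $q$ be a prime power, $n=q-1$ and $k\le n$. The Reed-Solomon code
$\cC[n,k,d]_q$ is obtained by evaluating the polynomials over $\ff_q$ of
degree less than $k$ on $\ff_q^*=\ff_q\setminus\{0\}$. Distinct
polynomials give distinct codewords, and $d=n-k+1$. The following theorem
is \cite[Theorem~VI.4]{ckp13}, with an exact count added. Its proof does
not depend on the previous sections.

\begin{theorem}
\label{thm:rs}
Let $k-1\ge r\ge n/2$. Then $\cC[n,k,d]_q$ has a subcode $\cC'$ of size
$q^{k-r-1}$ in which every word has symbol weight exactly $r$. In
particular, if $r/n\to\rho$ and $d/n\to\delta$, then
\begin{equation}
\label{eq:rs}
\lim_{n\to\infty}\frac1n\log_q|\cC'|=1-\rho-\delta.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Fix a set $Z\subset\ff_q^*$ of size $r$, and let
$p(x)=\prod_{\alpha\in Z}(x-\alpha)$. There are $q^{k-r-1}$ polynomials
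$g$ of degree less than $k-r$ with $g(0)=0$. Each takes at most $q-1$
values on $\ff_q^*$, and so misses some value $c_g\in\ff_q$ there. Put
$$
f_g(x)=p(x)\big(g(x)-c_g\big).
$$
These polynomials have degree less than $k$. They are distinct, because
$g$ is $f_g/p$ with its constant term removed. The zeros of $f_g$ in
$\ff_q^*$ are exactly the points of $Z$. So in the codeword of $f_g$ the
symbol $0$ occurs $r$ times, and any other symbol occurs at most
$n-r\le r$ times. Let $\cC'$ consist of these codewords. Then
\eqref{eq:rs} holds because $k-r-1=n-r-d$.
\end{IEEEproof}
\vspace{1mm}

By \eqref{eq:exact}, no family of codes with this alphabet size, symbol
weight and distance has a larger limiting rate, whether or not it lies in a
Reed-Solomon code.

\subsection{Discussion}
The case $\rho<1/2$ is posed as an open problem in \cite{ckp13}. Above, the
hypothesis $r\ge n/2$ served only to limit the frequencies of the nonzero
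symbols. A union bound does this for much smaller $r$. It is the usual
interpolation estimate for Reed-Solomon codes; see, for instance,
\cite[Proposition~A.3]{pot19}.

\begin{proposition}
\label{prop:small}
Let $r\le k-1$ and $r!\ge q^2$, with $r/n\to\rho$ and $d/n\to\delta$. Then
the codes $\cC[n,k,d]_q$ have subcodes $\cC'$ of symbol weight exactly $r$
that satisfy \eqref{eq:rs}.
\end{proposition}
\begin{IEEEproof}
Define $Z$, $p$ and $f_g$ as before, and put $m=k-r$. It suffices to
achieve $\log_q|\cC'|=m-o(n)$. If $m!<q^2$ then $m=O(\log q)$, and one
codeword is enough. We take the codeword of $p$, which has symbol weight
$r$ since $p$ has degree $r$ and vanishes on $Z$.

Otherwise $s=\min\{r,m\}$ satisfies $s!\ge q^2$. If the codeword of $f_g$
has symbol weight greater than $r$, then $f_g$ equals some $a\ne0$ on some
$s$ points of $\ff_q^*\setminus Z$. A choice of $a$ and of these points
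prescribes $s$ values of the polynomial $f_g/p$, whose degree is less than
$m$. This leaves at most $q^{m-s}$ possibilities. So at most
$$
(q-1)\binom{n-r}{s}q^{m-s}\le\frac{(q-1)q^m}{s!}\le q^{m-1}-q^{m-2}
$$
of the $q^{m-1}$ codewords have to be discarded, and at least $q^{m-2}$
remain.
\end{IEEEproof}
\vspace{1mm}

The condition $r!\ge q^2$ holds as soon as $r\ge2\log_2q+1$. In particular,
it holds for large $n$ whenever $\rho>0$.

\section{Conclusion}
We obtained the four asymptotic theorems of \cite{ckp13} by direct
counting. For growing alphabets the proofs also show that the lower bound
on constant symbol weight codes is the true rate, and that Reed-Solomon
subcodes attain it for $2\log_2q+1\le r\le k-1$. Our argument does not
cover Reed-Solomon subcodes with $r!<q^2$, a range that includes the
optimal symbol weight $r=1$.

\end{document}
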